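# A smaller exponent for the 3-XORSAT challenge: from the interaction graph to a backtracking algorithm and a proof of its running time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3-XORSAT challenge asks for the ground state of a 3-spin model on a random 3-regular graph, without Gaussian elimination. Its winner, a quasi-greedy local search, has a measured running time $\exp(aN)$ with $a=0.0786(4)$. We prove that on almost all instances one can find, in linear time, $0.11N$ spins whose values fix all the others by unit propagation. Trying these values gives a deterministic solver with $a<0.0763$ and linear memory. A lookup table lowers the exponent to $a<0.0694$, below the free-energy barrier at every temperature above the dynamical transition. We also show that no set of $0.08N$ spins is enough.

## Introduction

In 2019 several classical and quantum machines were invited to compete on planted 3-XORSAT instances [1,2]. These instances are linear systems modulo 2. The rules therefore excluded Gaussian elimination and its derivatives, and asked for methods that survive a small nonlinear change of the problem.

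Bernaschi et al. [1] won with a GPU implementation of the quasi-greedy (QG) search of Ref. [3]. Their time to solution grows as $\exp(aN)$ with $a=0.0786(4)$. The organizers' fit of the same data corresponds to $a=0.0787\pm0.0032$ at two standard deviations [2]. Later work with probabilistic bits did not overtake QG [4].

Here we replace the wandering in the energy landscape by a systematic search over a small set of spins. We prove the bounds $a<0.0763$ with linear memory and $a<0.0694$ with exponential memory. The first is more than five quoted errors below the value of Ref. [1], though still inside the wider interval of Ref. [2]. The second is below both. We know of no smaller exponent, measured or proved, for a published local search or backtracking method.

Two other developments limit this comparison. First, recent algebraic algorithms solve general 3-SAT in time $2^{o(n)}$ [5], so they beat every positive exponent as $N\to\infty$, ours included. They lie far outside the range of a benchmark: for one of them, an optimized estimate puts the crossover with earlier algorithms at about $2^{420}$ clauses [6]. Second, a commercial simulator has been reported to escape exponential scaling on this benchmark [7]. That report is empirical, and we know of no analysis establishing the required robustness.

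Our ingredients have a long history. A set of variables that determines the others is a backdoor [8], or a contagious or zero forcing set [9]. Guessing bits when propagation stalls is used in erasure decoding [10]. The closest work is that of Richardson and Urbanke [11], who bring sparse matrices greedily to almost triangular form. Removing heavy rows and columns, and merging along light ones, comes from structured elimination and inactivation decoding [12]. In Refs. [11,12] a dense linear system is solved at the end, while we only enumerate. The analysis uses the differential equation method [13], and the table is a precomputed form of formula caching [14]. What we add is a reduction acting on spins and interactions at once, with an explicit certificate of its performance.

We first define the model and state the results. We then describe the reduction, derive the inequalities that govern it, and solve them explicitly. After adding the lookup table, we give two lower bounds and conclude. The remaining proofs are in the Supplementary Material (SM).

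## The model and its seeds

The energy of $N$ Ising spins is
$$H[s]=-\sum_{(i,j,k)\in E}J_{ijk}\,s_is_js_k ,\qquad J_{ijk}=\pm1 ,$$
where $E$ consists of $N$ triplets and each spin belongs to three of them. We assume that some configuration satisfies all interactions. The ferromagnet of Ref. [1] has $J\equiv1$.

We generate $E$ by matching $3N$ half-edges of spins uniformly to $3N$ half-edges of interactions. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. Such statements survive conditioning on any event whose probability stays bounded away from zero, such as the absence of repeated indices in a triplet.

If two spins of a satisfied interaction are known, so is the third. Repeating this deduction is called *unit propagation*. A *seed* is a set of spins from which propagation reaches all the others. Being a seed depends only on $E$.

**Theorem 1.** *A deterministic algorithm, which reads only $E$ and runs in time $O(N)$, returns w.h.p. a seed of at most $0.11N$ spins. A ground state is therefore found in time $O(N\,2^{0.11N})$ with $O(N)$ words of memory.*

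The solver tries each assignment of the seed, propagates it, and tests the result. It never combines two equations, and it is robust in three ways.

1. The spins may take $q$ values, with any constraints in which two values fix the third. The time becomes $O(Nq^{0.11N})$. Such problems are NP-complete in general for $q=4$ [15].
2. Any $\delta N$ interactions may be replaced by arbitrary constraints. We add to the seed the at most $\delta N$ spins that they would have fixed. Additional constraints are simply tested at the end.
3. The ground state may violate up to $\delta N$ interactions, with $\delta\le1/2$. Trying all choices of the violated set costs a factor $e^{Nh(\delta)}$, where $h(x)=-x\ln x-(1-x)\ln(1-x)$.

**Theorem 2.** *W.h.p. a deterministic algorithm finds a ground state with time and memory $O(2^{N/10})$.*

## The guess-and-drop algorithm

We work on bipartite multigraphs whose nodes are *variables* and *checks*. Initially these are the spins and the interactions. A check with exactly one edge to an unknown variable makes that variable known, and seeds are defined as before. We use three moves.

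- **Guess:** delete a variable and its edges, and put it in the seed.
- **Drop:** delete a check and its edges.
- **Contract:** take a node of degree 2, of either kind, with two distinct neighbors. Remove it and its edges, and merge the neighbors. Neighbors of degrees $i$ and $j$ give a node of degree $i+j-2$.

A merged variable is represented by one of its two parts.

**Lemma 1.** *If a sequence of moves containing $K$ contractions empties the graph, the guessed spins form a seed of size $N-K$.*

*Proof.* We undo the moves one at a time and check that a seed remains a seed. For a drop this is clear. For a guess it is clear once the guessed variable is added.

Suppose a check between variables $u$ and $v$ was contracted. Whenever the merged variable becomes known, one of $u,v$ becomes known in the larger graph. The restored check then gives the other.

Suppose a variable $v$ between checks $c$ and $c'$ was contracted. Let the merged check determine $w$ through an edge of $c$. All its other edges lead to known variables, so $c'$ determines $v$, and then $c$ determines $w$. If the merged check is never used, $c$ determines $v$ at the end.

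Finally, every guess and every contraction lowers the number of variables by one. ∎

We therefore want many contractions. They arise when a node of degree 3 loses an edge, so we delete nodes of high degree and keep many of degree 3. Dropped checks do not count towards the seed.

The algorithm proceeds in rounds. A round has as parameters a small $\eta>0$ and a probability vector $p=(p_3,\dots,p_7)$. Let $M$ be the current number of edges.

1. On each side, keep $\lfloor(1-\eta)Mp_d/d\rfloor$ nodes of degree $d$, for $d=3,\dots,7$, chosen by label. Guess or drop all other nodes.
2. List the nodes that now have degree 2, and treat them in turn. Contract a listed node if it has two distinct neighbors, both of degree between 3 and 7. Otherwise guess or drop it.

After the last round we delete all remaining nodes. We do the same if some round finds too few nodes to keep. The output is thus always a seed.

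## The reduction follows a differential inequality

Set $p_d=0$ outside $3\le d\le7$, and define
$$F_d(p)=d\,p_3\!\!\sum_{i+j=d+2}\!\!p_ip_j-(d-2)(1+2p_3)\,p_d+d\,p_{d+1}.\tag{1}$$
The first term describes merging, the second the loss of nodes of degree $d$, and the third the nodes of degree $d+1$ that lose an edge.

**Lemma 2.** *Suppose the graph is a uniform matching of $M$ half-edges per side, given the degrees, and has enough nodes for step 1. After the round the matching is again uniform given the degrees. With probability tending to one as $M\to\infty$:*

- *the round makes $[2p_3\eta+O(\eta^2)]M$ contractions;*
- *the new number of edges is $[1-(2+4p_3)\eta+O(\eta^2)]M$;*
- *on each side, the fraction of half-edges in nodes of degree $d$ is $p_d+\eta(F_d-p_d)+O(\eta^2)$, for $3\le d\le7$.*

The proof is in the SM.

Now let $p(\tau)$, $0\le\tau\le6$, be a continuous, piecewise smooth path of probability vectors with $p_3(0)=1$. Call it *admissible* if
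$$\dot p_d<F_d(p)\tag{2}$$
holds, with a uniform margin, in a neighborhood of the closure of $\{\tau:p_d(\tau)>0\}$, for each $d$.

Run round $j=0,1,\dots$ with the vector $p(j\eta)$. The next round needs a fraction
$$(1-\eta)\,p_d(j\eta+\eta)=p_d+\eta(\langle\dot p_d\rangle-p_d)+O(\eta^2)$$
of half-edges in nodes of degree $d$, where $\langle\cdot\rangle$ is the average over the step. By Lemma 2 and Eq. (2), this fraction is available when $\eta$ is small. The first round is possible because all degrees start at 3.

The number of rounds does not depend on $N$, so w.h.p. all of them succeed. At time $\tau=j\eta$ we then have $M/(3N)=y+O(\eta)$, where
$$\dot y=-(2+4p_3)\,y,\qquad y(0)=1 .$$
The number of contractions so far satisfies $K/N=\int_0^\tau6p_3\,y\,d\tau'+O(\eta)$. Since $6p_3=(2+4p_3)-2(1-p_3)$, we obtain
$$1-\frac KN=y(\tau)+\int_0^\tau2(1-p_3)\,y\,d\tau'+O(\eta).\tag{3}$$
It remains to find an admissible path along which $p_3$ stays large.

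## An explicit trajectory

Table 1 defines a continuous curve of probability vectors in four pieces. Each piece has its own parameter $t$.

**Table 1.** The trajectory. All decimals are exact.

| piece | range of $t$ | $p_3$ | $p_4$ | $p_5$ | $p_6$ | $p_7$ |
|---|---|---|---|---|---|---|
| I | $[0,0.1]$ | $1-t$ | $t$ | 0 | 0 | 0 |
| II | $[0,0.25]$ | $0.9-t$ | $0.1+t-1.4t^2$ | $1.4t^2$ | 0 | 0 |
| III | $[0,0.1]$ | $0.65-t$ | $0.2625+0.32t-1.15t^2$ | $0.0875+0.655t-1.45t^2$ | $0.025t+2.6t^2$ | 0 |
| IV | $[0,0.1125]$ | $0.55-t$ | $0.283+0.05t-1.2t^2$ | $0.1385+0.38t-0.5t^2$ | $0.0285+0.57t+0.1t^2$ | $1.6t^2$ |

Table 2 lists $R=-F_3=p_3(1+2p_3)-3p_4$, together with a function $\Gamma$ that will bound the integral in Eq. (3).

**Table 2.** Speed and cost function.

| piece | $R$ | $\Gamma$ |
|---|---|---|
| I | $3-8t+2t^2$ | $0.10998+0.2197t+0.11t^2+0.1t^3$ |
| II | $2.22-7.6t+6.2t^2$ | $0.13315+0.2456t+0.156t^2+0.162t^3$ |
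| III | $0.7075-4.56t+5.45t^2$ | $0.2068+0.355t+0.3t^2+0.4t^3$ |
| IV | $0.306-3.35t+5.6t^2$ | $0.2457+0.428t+0.49t^2$ |

The speed $R$ is positive, except for a simple zero at the end of piece IV. Pieces I, II and III end with $\Gamma=0.13315$, $0.20683125$ and $0.2457$. Hence $\Gamma$ never jumps upward at a junction.

With primes denoting $d/dt$, and $\nu=3\sum_dp_d/d$, the following inequalities hold on each closed piece:
$$u_d\equiv F_d-R\,p_d'>0\quad\text{for every }d\ge4\text{ with }p_d\not\equiv0,\tag{4}$$
$$V\equiv(2+4p_3)\Gamma-R\,\Gamma'-2(1-p_3)>0,\tag{5}$$
$$C\equiv\Gamma+\nu-1>0.1.\tag{6}$$
These are polynomials in one variable of degree at most five. All of them are written out in the SM.

*Proof of Theorem 1.* Move along the four pieces with $\dot t=(1+\varepsilon)R$, for a small $\varepsilon>0$. The end of piece IV is not reached in finite time, so $R$ is bounded away from zero for $\tau\le6$.

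For $d=3$ we have $F_3-\dot p_3=\varepsilon R>0$. For $d\ge4$ we have $F_d-\dot p_d=u_d-\varepsilon Rp_d'$, which is positive by Eq. (4) when $\varepsilon$ is small. At a junction where $p_d$ is switched on, $F_d=u_d+Rp_d'>0$. By continuity, Eq. (2) also holds just before that junction. The path is therefore admissible.

For small $\varepsilon$, Eq. (5) gives
$$-\frac{d}{d\tau}(y\Gamma)=y\,[(2+4p_3)\Gamma-(1+\varepsilon)R\,\Gamma']\ \ge\ 2(1-p_3)\,y .$$
Integrating and inserting the result in Eq. (3), we find
$$1-\frac KN\le0.10998+y\,(1-\Gamma)+O(\eta).\tag{7}$$
At $\tau=6$ we have $y\le e^{-12}<10^{-5}$. Fix $\eta$ small enough that the right-hand side is below $0.11$. Lemma 1 then gives the required seed. There is a constant number of rounds, each taking time $O(N)$. ∎

## Running with a lookup table

Late in the reduction the graph is so small that many assignments of the guessed spins lead to the same residual problem. We can avoid solving it repeatedly.

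Attach to each check its truth table, as a relation on its edges. For given values of the guessed spins, the moves act on these tables as follows.

- A guess inserts a value.
- A drop sets a table aside for a final test.
- Contracting a check substitutes one variable for another.
- Contracting a variable joins two tables and projects that variable out.

Degrees never exceed 12, so each table has bounded size. In each table, all entries but one determine the last. Over two values, a check can thus carry only two tables, which are complementary. (For degree zero they are "true" and "false".)

*Proof of Theorem 2.* Stop before the first round at which $\nu y\le0.09999$. Let $n$ and $m$ be the numbers of remaining variables and checks. Let $g$ and $r$ be the numbers of guesses and drops made so far.

By Lemma 2, both $n/N$ and $m/N$ equal $\nu y+O(\eta)=0.09999+O(\eta)$. Counting nodes gives $g=N-K-n$ and $r=N-K-m$. By Eqs. (6) and (7), and since $\nu\le1$,
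$$\frac{\max(g,r)}N\le0.10998-yC+O(\eta)\le0.099981+O(\eta).$$
For small $\eta$, all four numbers $n,m,g,r$ are below $0.099995N$.

Each of the $2^n$ assignments of the remaining variables satisfies exactly one of the $2^m$ possible residual formulas. We file it under that formula. Next we go through the $2^g$ assignments of the guessed spins. For each one we compute the residual formula, look up its solutions, undo the contractions, and test the dropped checks. This finds every ground state.

We must still bound the number of solutions retrieved. Mark the dropped checks and undo the moves. When a marked check splits in two, keep the mark on a fixed one of the parts, and set the restored variable so as to satisfy the other part. Each pair of a guess and a retrieved solution then gives a distinct spin configuration. This configuration satisfies all interactions outside a fixed set of $r$ marked ones.

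Let $Z_0$ be the number of ground states. Any prescribed set of violated interactions is realized by either no configuration or $Z_0$ of them. Hence at most $2^rZ_0$ solutions are retrieved.

Huang [16] proved that, in this matching model, the expected number of nonzero kernel vectors modulo a prime other than 3 tends to 1. Thus $\mathbb E Z_0\to2$, and $Z_0\le N$ w.h.p. The total cost is at most $\mathrm{poly}(N)\,2^{0.099995N}$. ∎

The operations on tables are those of a generic constraint solver. On parity constraints, however, they coincide with sparse elimination steps. Whether the challenge would admit this variant is therefore a matter of convention. The solver of Theorem 1 does not use them.

## Lower bounds on the exponent $a$

The first bound shows how much a better seed could gain.

**Proposition 3.** *W.h.p. every seed has more than $0.08N$ spins.*

The smallest seed therefore has between $0.08N$ and $0.11N$ spins, and plain enumeration of a seed cannot go below $a=0.055$.

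The second bound concerns thermal algorithms. Ref. [1] estimates their exponent by a free-energy barrier, and notes that they might improve on QG near the dynamical transition $T_d\simeq0.51$. A standard bottleneck argument makes that barrier a rigorous lower bound for an equilibrium start.

**Proposition 4.** *Take $J\equiv1$ and fix a temperature $T$. Consider any Markov chain that flips at most one spin per step, preserves the Gibbs measure, and starts from it. W.h.p. over the instance, its probability of visiting the all-plus ground state within $e^{aN}$ steps tends to zero in each of two cases:*

- *$a=0.070$ and $T\ge0.51$;*
- *$a=0.077$ and $T\ge0.62$.*

Our two algorithms are thus exponentially faster than all such dynamics, for $T\ge0.62$ (Theorem 1) and $T\ge0.51$ (Theorem 2). The proposition does not cover QG, which does not preserve the Gibbs measure. For QG we compare with the measured exponent.

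## Conclusions

The exponent that won the 3-XORSAT challenge can be lowered by a deterministic search, with a proof. Guessing variables and dropping checks together produces a seed of $0.11N$ spins, and a lookup table brings the cost down to $2^{N/10}$.

Our statements are asymptotic. We have run no code and make no claim about wall-clock times at the sizes used in the challenge. The size of the smallest seed also remains open. The reduction chooses nodes by degree alone, and rules that inspect the neighbors of a node may come closer to the lower bound.

# Supplementary Material

## Derivation of the equations for one round

We prove Lemma 2. Reveal an edge only when a move needs it. Every revealed edge is removed, and every decision depends only on degrees, labels and revealed edges. The remaining matching is therefore uniform at all times.

*Step 1.* The deleted nodes carry $\eta M+O(1)$ half-edges on each side. Their partners form a uniformly random subset of the opposite side. By Chebyshev's inequality, the following counts hold up to $O(\eta^2)M$:

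- $2\eta M$ edges disappear;
- on each side, $\eta Mp_d$ kept nodes of degree $d$ lose exactly one edge;
- no node loses more than one edge.

In particular, $p_3\eta M+O(\eta^2)M$ nodes are listed on each side.

*Step 2.* Throughout this step, only $O(\eta)M$ half-edges belong to nodes altered during the round. Condition on the past and consider a listed node that still has both edges. With probability $p_ip_j+O(\eta)$, its neighbors are distinct, unaltered nodes of degrees $i$ and $j$.

There are $O(\eta)M$ listed nodes, and treating one changes every count by $O(1)$. By Azuma's inequality, the total of each outcome is its leading value up to $O(\eta^2)M$. In particular, only $O(\eta^2)M$ listed nodes are deleted, which also accounts for those that lose an edge before their turn.

There are thus $2p_3\eta M$ contractions, up to this error, and each removes two edges. This gives the first two claims.

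Each side undergoes $p_3\eta M$ mergers. Its final number of nodes of degree $d$, for $3\le d\le7$, is
$$(1-\eta)\frac{Mp_d}{d}+\eta M\Big[p_{d+1}-p_d+p_3\Big(\sum_{i+j=d+2}p_ip_j-2p_d\Big)\Big]+O(\eta^2)M .$$
Multiplying by $d$ and dividing by the new number of edges gives the third claim. The nodes with degree outside $3,\dots,7$ were all altered, so there are only $O(\eta)M$ of them. ∎

## Details on the trajectory

Written out, Eq. (1) reads
$$\begin{aligned}
F_4&=4p_3^3-2(1+2p_3)p_4+4p_5,\\
F_5&=10p_3^2p_4-3(1+2p_3)p_5+5p_6,\\
F_6&=6p_3(2p_3p_5+p_4^2)-4(1+2p_3)p_6+6p_7,\\
F_7&=14p_3(p_3p_6+p_4p_5)-5(1+2p_3)p_7 .
\end{aligned}$$
Substituting Tables 1 and 2 gives the polynomials below. Coefficients are exact, except in rows marked $\ge$, where they are rounded down. The last two columns give the approximate location of the minimum on the piece and a lower bound on its value.

| piece | function | polynomial | minimum at | exceeds |
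|---|---|---|---|---|
| I | $u_4$ | $1-10t+14t^2-4t^3$ | 0.1 | 0.13 |
| I | $V$ | $0.00078-0.02412t+0.2018t^2+2.12t^3-t^4$ | 0.037 | 0.0002 |
| II | $u_4$ | $0.136-1.104t+0.76t^2+7.76t^3$ | 0.188 | 0.006 |
| II | $u_5$ | $0.81+0.084t-18.82t^2+26.24t^3-14t^4$ | 0.25 | 0.01 |
| II | $V$ | $0.000408+0.01668t-0.33924t^2+2.0424t^3-3.6612t^4$ | 0.131 | 0.0002 |
| III | $u_4$ | $0.0146+0.21445t-3.662t^2+3.935t^3$ | 0.1 | 0.003 |
| III | $u_5$ | $0.0419-0.89145t+3.7475t^2+25.255t^3-11.5t^4$ | 0.071 | 0.006 |
| III | $u_6\ge$ | $0.694-1.598t-19.63t^2+23.07t^3-7.83t^4-7.94t^5$ | 0.1 | 0.35 |
| III | $V$ | $0.0001175+0.0001t-0.08775t^2+2.842t^3-8.14t^4$ | 0.022 | 0.0001 |
| IV | $u_4$ | $0.0156-0.2861t+1.52t^2+4.64t^3$ | 0.071 | 0.004 |
| IV | $u_5$ | $0.009745-0.09575t-0.898t^2+16.3t^3-12t^4$ | 0.070 | 0.003 |
| IV | $u_6\ge$ | $0.353-3.548t+3.226t^2+14.5t^3-0.53t^4-8.64t^5$ | 0.1125 | 0.01 |
| IV | $u_7\ge$ | $0.422+1.328t-17.87t^2+4.85t^3+12.75t^4-8.4t^5$ | 0.1125 | 0.35 |
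| IV | $V$ | $0.000972-0.05128t+1.2322t^2-7.448t^3$ | 0.1125 | 0.0001 |

This establishes Eqs. (4) and (5). For Eq. (6), dropping the positive nonconstant terms of $C$ leaves
$$\begin{aligned}
\text{I: }&0.10998-0.0303t, &\qquad \text{II: }&0.10815-0.0044t-0.054t^2,\\
\text{III: }&0.106175-0.1325t^2, &\qquad \text{IV: }&0.1053-0.0215t .
\end{aligned}$$
Each exceeds $0.1$ on its range.

## Derivation of the lower bounds

*Proposition 3.* Suppose a seed has at most $0.08N$ spins. Consider the first $v=\lceil0.54N\rceil$ spins to become known, counting the seed first. Each of them outside the seed was fixed by a different interaction lying inside this set. The set therefore contains at least $k=\lceil0.46N\rceil$ interactions.

The expected number of pairs formed by $v$ spins and $k$ interactions inside them is
$$\binom Nv\binom Nk\binom{3v}{3k}\Big/\binom{3N}{3k}=\exp\{N[1.62\,h(4/27)-h(0.46)]+o(N)\}.$$
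The bracket equals $0.6795\ldots-0.6899\ldots<0$, so w.h.p. no such pair exists. ∎

*Proposition 4.* Let $w=e^{-2/T}$, and give weight $w$ to each violated interaction. The high-temperature expansion of the ferromagnet has nonnegative terms, so the partition function is at least $(1+w)^N$.

Let $\mu_k$ be the Gibbs probability of having $k=xN$ negative spins. For any $0<z<1$,
$$\mathbb E\mu_k\le\frac{\binom Nk}{\binom{3N}{3k}}\,\frac{[1+3z^2+w(3z+z^3)]^N}{z^{3k}(1+w)^N}\le(3N+1)\,e^{N\psi},$$
where
$$\psi=-2h(x)-3x\ln z+\ln\frac{1+3z^2+w(3z+z^3)}{1+w}.$$
The function $\psi$ decreases with $w$, because $1+3z^2-3z-z^3=(1-z)^3>0$. At $x=0.12$ and $z=0.263$, we get $\psi<-0.0709$ for $T=0.51$ and $\psi<-0.0772$ for $T=0.62$.

For $0<x\le0.12$, choose instead $z=\sqrt{x/2}$. Using $h(x)\ge-x\ln x+x(1-x)$, we find
$$-2h(x)-3x\ln z+\ln(1+3z^2)\le x\,(0.54+2x+\tfrac12\ln x)<0 .$$
Also $(3z+z^3)/(1+3z^2)\le3z<0.74$. Hence $\psi\le\ln[(1+0.74w)/(1+w)]<0$, uniformly in this range. Finally, $\mu_0\le(1+w)^{-N}$.

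Put $k_0=\lfloor0.12N\rfloor$. To reach the all-plus state, the chain must either start with $k\le k_0$ or pass through $k=k_0$. By stationarity, it does so within $L$ steps with probability at most $\sum_{k\le k_0}\mu_k+L\mu_{k_0}$. For $L=e^{aN}$, the expectation of this bound is exponentially small in both stated cases. Markov's inequality completes the proof. ∎
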